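# Baryons and the Failure of Exceptional $\mathcal N=1$ Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dualities proposed for the $E_7$ and even $D$ fixed points of $\mathcal N=1$ SQCD with two adjoints rest on a conjectured quantum truncation of the chiral ring. We study the baryon poles of the supersymmetric index at finite rank, and prove that the electric and magnetic indices disagree for every rank and every $N_f\ge3$. The $E_7$ index contains baryons with 34 quarks of one flavor, while the duality allows at most 30. A weaker truncation does hold: no baryon pole has more than 48.

## 1. Introduction

Seiberg duality [1] has been extended to $SU(N)$ gauge theories with $N_f$ flavors $Q,\tilde Q$ and two adjoints $X,Y$. The superpotentials that lead to fixed points follow an ADE pattern [2]. Duals have been proposed for $A_k$ [3], for $D_{k+2}$ [4], and, by Kutasov and Lin, for $E_7$ [5]. In the last two cases

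$$W_{D_{k+2}}={\rm Tr}\Big(\frac{X^{k+1}}{k+1}-XY^2\Big),\qquad W_{E_7}={\rm Tr}\Big(\frac{Y^3}{3}-YX^3\Big).\tag{1.1}$$

The magnetic gauge group is $SU(\alpha N_f-N)$, with $\alpha=k,\,3k,\,30$ respectively. The number $\alpha$ is meant to count the independent dressed quarks $\Theta(X,Y)Q$ of each flavor. An electric baryon with $l$ quarks of some flavor maps to a magnetic one with $\alpha-l$, so the duality requires $l\le\alpha$.

For $A_k$, and for $D_{k+2}$ with odd $k$, the F-terms leave exactly $\alpha$ dressed quarks. For even $k$ and for $E_7$ they leave infinitely many, and a quantum constraint has to be postulated. For $E_7$ it sets to zero an undetermined combination of $YX^6$ and $XYX^5$ [5].

The evidence on these two cases has been mixed. The anomalies match [4,5], and so do the indices in the Veneziano limit [6,7]. Equality of the indices at finite rank was conjectured in [8] for $D_{k+2}$ and in [6] for $E_7$. The corresponding identity is a theorem for SQCD [9] and for some special $A_k$ cases [10]. On the other hand, Intriligator and Nardoni [11] found flat directions and deformations that are hard to reconcile with the even $D$ and $E_7$ dualities. Hwang, Kim and Park [12] tested a three dimensional version of the odd $D$ duality at finite rank. They left even $D$ and $E_7$ undecided, because the integrand there has higher order poles.

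In this paper we handle such poles by writing their residues as intersection numbers. We prove the following, for all $N_f\ge3$.

1. For $34\le N\le34N_f-11$, the $E_7$ index has a pole with the charges of a baryon containing 34 quarks of one flavor. For $D_{k+2}$ with even $k$ there is such a pole with $L=\frac72k+1$ quarks, for $L\le N\le L(N_f-1)+\frac52k$.
2. In both theories the electric and magnetic indices are different for **every** $0<N<\alpha N_f$. Thus the conjecture of [6] is false, and so is that of [8] for every even $k$.
3. No baryon pole contains more than 48 quarks of one flavor for $E_7$, or more than $5k+2$ for even $D_{k+2}$.

These are statements about the index integrals, meromorphically continued in the flavor fugacities. This is the standard definition when some R-charges are negative. Equality of these functions is the usual necessary condition for a duality, also in the presence of accidental symmetries [6]. By that criterion, the second statement rules out both proposals, including their conformal windows. The index depends only on charges, so no choice of coefficients in the constraint or the magnetic superpotential can help.

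Section 2 describes the algebra of dressed quarks and the index. Section 3 expresses the baryon residues as intersection numbers, and section 4 localizes them on solutions of the F-term equations. Section 5 derives the three statements. Section 6 lists some open problems.

## 2. $E_7$ and even $D$ – basic properties

We treat the two theories together. Give $X,Y$ degrees $\delta_X,\delta_Y$, so that $W$ has degree $h$, and define $j$ and $\eta$ as follows.

| | $h$ | $\delta_X$ | $\delta_Y$ | $j$ | $\eta(t)$ |
|---|---|---|---|---|---|
| $E_7$ | $9$ | $2$ | $3$ | $5$ | $(1+t^3)/(1-t^2)$ |
| $D_{k+2}$, $k$ even | $k+1$ | $1$ | $k/2$ | $k/2$ | $1/(1-t)$ |

In both cases $\alpha=6j$ and $2\delta_X+2\delta_Y-h=1$. We will also use

$$D(t)\equiv1-t^{\delta_X}-t^{\delta_Y}+t^{h-\delta_X}+t^{h-\delta_Y}-t^h,\qquad D\,\eta=1-t^j+t^{2j}.\tag{2.1}$$

Let $A=\bigoplus_nA_n$ be the algebra generated by $X,Y$ modulo the F-terms of (1.1). For $E_7$ these are $Y^2=X^3$ and $X^2Y+XYX+YX^2=0$, and $A$ is spanned by $\{1,Y,XY,YXY\}X^m$ [5]. For $D_{k+2}$ they are $Y^2=X^k$ and $XY=-YX$, and $A$ is spanned by $\{1,Y\}X^m$.

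The F-terms have the $2\times2$ solutions that underlie the flat directions of [11]. With $\omega=e^{2\pi i/3}$,

$$E_7:\ X=\tau^2{\rm diag}(1,\omega),\ Y=\tau^3\sigma_1;\qquad D_{k+2}:\ X=\tau\sigma_3,\ Y=\tau^j\sigma_1.\tag{2.2}$$

The spanning elements of each degree map to independent matrices. We may therefore identify $A$ with its image, and its Hilbert series is

$$H(t)=(1+t^j)\,\eta(t),\qquad DH=1+t^{3j}.\tag{2.3}$$

The space $\tau^{-j}A_j$ is spanned by $\sigma_1,\sigma_2$ for $E_7$, and by $\sigma_1,\sigma_3^j$ for $D_{k+2}$. Every two dimensional $A_n$ is a monomial times $A_j$, and $A_{3j}=\tau^{2j}A_j$.

The proposed quantum constraint is a non-zero element $F\in A_{3j}$. If $F$ is an invertible matrix, $A/AF$ has Hilbert series

$$P(t)=\sum_nP_nt^n=(1-t^{3j})H(t).\tag{2.4}$$

This palindromic polynomial of degree $\alpha-h$, with $P(1)=\alpha$, is the meson spectrum of [4,5].

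There are, however, exactly two lines in $A_{3j}$ on which $\det F=0$. For $E_7$ they are spanned by $XYX^5-\omega^{\pm1}YX^6$. For such an $F$, the adjugate of $\tau^{-2j}F$ lies in $A_j$ and annihilates $F$. Since $X$ and $Y$ are invertible, $A_nF$ is then one dimensional whenever $A_n\neq0$. Thus

$$AF\ \text{ has Hilbert series }\ t^{3j}\eta(t)\qquad(\det F=0).\tag{2.5}$$

The extra baryons will come from these two lines.

We now turn to the index. To disprove an identity it suffices to take $0<p,q<1$ with $\log p/\log q$ irrational, and we do so throughout. Set $t=(pq)^{1/h}$ and

$$\Gamma(z)=\prod_{m,n\ge0}\frac{1-p^{m+1}q^{n+1}/z}{1-p^mq^nz},$$

$$\Phi(u)=\prod_{i=1}^N\prod_{f=1}^{N_f}\Gamma(a_f/u_i)\Gamma(b_fu_i)\prod_{i\ne i'}\frac{\Gamma(t^{\delta_X}u_i/u_{i'})\,\Gamma(t^{\delta_Y}u_i/u_{i'})}{\Gamma(u_i/u_{i'})}.\tag{2.6}$$

For $|a_f|,|b_f|<1$ and $|B|=1$, the index $I_N(a,b;B)$ is $C_N/N!$ times the average of $\Phi$ over $|u_i|=1$, $\prod_iu_i=1/B$. Here $C_N\ne0$ depends only on $p,q$. The variable $B$ is the baryon fugacity. It can be absorbed into $a,b$, but it is convenient to display it. Anomaly cancellation imposes

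$$\prod_fa_fb_f=t^{hN_f-N}.\tag{2.7}$$

With $\hat N=\alpha N_f-N$, the charge assignments of [4,5] lead to the prediction

$$I_N(a,b;B)\overset{?}{=}I_{\hat N}(\hat a,\hat b;B)\prod_{n,f,g}\Gamma(t^na_fb_g)^{P_n},\tag{2.8}$$

$$\hat a_f=\frac c{a_f},\qquad\hat b_f=\frac{t^{2h-\alpha}}{c\,b_f},\qquad c^{\hat N}=t^{(\alpha-h)(\alpha N_f/2-\hat N)}\prod_fa_f^\alpha.\tag{2.9}$$

The hatted parameters satisfy (2.7) with $N\to\hat N$. Below, "generic" means outside a countable union of proper analytic subsets of the locus (2.7).

## 3. Baryon poles – residues

We first continue the index and locate its poles. Begin with $|a_f|,|b_f|<1$, without imposing (2.7). Expanding the constraint on $\prod u_i$ in a Fourier series gives

$$I_N=I^+(a,b;B)+I^+(b,a;1/B)-I^+(a,b;0),$$

$$I^+(a,b;B)=\frac{C_N}{N!}\oint_{|u_i|=\rho}\frac{\Phi(u)}{1-B\prod_iu_i}\prod_i\frac{du_i}{2\pi i\,u_i},\tag{3.1}$$

with $\rho$ slightly below one.

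Now decrease $\rho$ for all variables at once. No pole in $u_i/u_{i'}$ is met while both variables are on the circle. When the circle crosses a pole, each variable either moves on or stays behind on a small circle around it. A variable left at $z$ creates poles for the others at $zt^{\delta_X}p^mq^n$ and $zt^{\delta_Y}p^mq^n$, $m,n\ge0$. It also creates poles of modulus larger than $|z|$, which are never reached. Hence variables are only left at points

$$u_i=a_{f_i}\,p^{d_i/h}q^{d_i'/h},\qquad d_i,d_i'\in\mathbb Z_{\ge0},\quad d_i\equiv d_i'\pmod h.\tag{3.2}$$

In local coordinates $u_ie^{s_i}$, the radii of the small circles increase in the order in which the variables were left.

For each $\rho$ this gives a finite sum of terms, and the sum does not depend on $\rho$. For $a,b,B$ in any bounded region, take $\rho$ so small that a variable on the large circle meets neither a pole of $\Gamma(b_fu_i)$ nor a zero of $1-B\prod u_i$. Each term is then locally meromorphic, and independence of $\rho$ glues the local expressions. This is the meromorphic continuation.

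Let $\Lambda$ be the group generated by $p,q,t$. The singularities of $I_N$ that do not involve $B$ lie where some $a_f/a_g$ or $b_f/b_g$ ($f\neq g$), or some $a_fb_g$, is in $\Lambda$. Generic points of (2.7) avoid them, and from now on we work at such a point.

Poles in $B$ come only from terms in which all $N$ variables were left behind. They lie at

$$B^{-1}\in a^l\Lambda\quad\text{or}\quad B\in b^l\Lambda,\qquad a^l=\prod_fa_f^{l_f},\quad l_f\ge0,\quad\sum_fl_f=N.\tag{3.3}$$

As usual [13], they are associated with baryons and antibaryons containing $l_f$ quarks of flavor $f$. By (2.7), the two families can overlap only when all $l_f$ are equal. The polar part of $I^+$ at $B=B_0$ is the sum of

$$\frac{C_N}{N!}\,{\rm Res}_{s=0}\,K(s)\,\Phi(ue^s),\qquad K=\frac1{1-(B/B_0)e^{\sigma}},\quad\sigma=\sum_is_i,\tag{3.4}$$

over the configurations (3.2) with $\prod u_i=1/B_0$. Note that $B_0$ determines $l$, $\sum d_i$ and $\sum d_i'$.

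Different terms in this sum can cancel, so we need to organize it. The first step is the factorization familiar from SQCD [14]. One has

$$\frac{\Gamma(p^mq^nz)\Gamma(z)}{\Gamma(p^mz)\Gamma(q^nz)}=\Big(-\frac z{\sqrt{pq}}\Big)^{-mn}p^{-m^2n/2}q^{-mn^2/2}.$$

Apply this to $u_i\to p^{\lambda_i}q^{\mu_i}u_i$. The cubic exponents and the dependence on $u$ cancel between conjugate weights. The quarks leave $t^{N\lambda\cdot\mu}$, by (2.7). The adjoint factors leave $t^{-(\lambda_i-\lambda_{i'})(\mu_i-\mu_{i'})}$ for each pair $i<i'$, since $2\delta_X+2\delta_Y-h=1$. With $|\lambda|=\sum\lambda_i$, the result is

$$\Phi(p^\lambda q^\mu u)\,\Phi(u)=t^{|\lambda||\mu|}\,\Phi(p^\lambda u)\,\Phi(q^\mu u).\tag{3.5}$$

In (3.2), write $d_i=r_i+h\lambda_i$ and $d'_i=r_i+h\mu_i$ with $0\le r_i<h$. Let $\beta_{f,r}$ be the number of variables with $(f_i,r_i)=(f,r)$. We call $\beta$ the *sector* of the configuration.

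To a sector we attach the vector space $M=\bigoplus M_{f,r}$, with one basis vector for each variable, and the group $G=\prod GL(M_{f,r})$. Let $R$ be the space of data

$$X:M_{f,r}\to M_{f,r+\delta_X},\qquad Y:M_{f,r}\to M_{f,r+\delta_Y},\qquad Q_f\in M_{f,0},$$

with $r$ taken mod $h$. No F-terms are imposed. The data for which the $Q_f$ generate $M$ form, modulo $G$, a smooth variety $\mathcal M$, a framed quiver moduli space. On it $M$ becomes a vector bundle with Chern roots $s_i$.

The integers $d_i$ define a filtration, in which $M^n$ is spanned by the basis vectors with $d_i\in n+h\mathbb Z_{\ge0}$. Let $\mathfrak p_d\subset\mathfrak g$ be its stabilizer. Let $R_d\subset R$ be the subspace on which $XM^n\subset M^{n+\delta_X}$ and $YM^n\subset M^{n+\delta_Y}$. Writing ${\rm eu}$ for the product of weights under the diagonal torus $\mathfrak t$, set

$$\xi_d=\frac{{\rm eu}(R/R_d)}{{\rm eu}(\mathfrak g/\mathfrak p_d)}.$$

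At $z=0$, the function $\Gamma(p^mq^ne^{-z})$ vanishes to order $-1+[m\ge1]+[n\ge1]$, where a bracket is one if the condition holds and zero otherwise. The factors of $\Phi$ of this form correspond to the weights of $R$ and the roots of $G$. For example, the entry $X_{i'i}$ has $z=s_{i'}-s_i$ and $m=(d_i+\delta_X-d_{i'})/h$, so $m\ge1$ exactly when it lies outside $R_d$. All other factors are regular and non-zero. Therefore

$$\Phi(ue^s)=t^{|\lambda||\mu|}\,U_d(s)\,U'_{d'}(s)\,\frac{{\rm eu}(\mathfrak g/\mathfrak t)}{{\rm eu}(R)}\,\xi_d\,\xi_{d'},\tag{3.6}$$

where $U_d,U'_{d'}$ are holomorphic and non-zero at $s=0$. The splitting of the regular factor into $U_d$ and $U'_{d'}$ follows from (3.5) at the base point $a_{f_i}t^{r_i}e^{s_i}$. Both are covariant under the Weyl group of $G$.

The *type* of $d$ is the collection of polynomials $V_f=\sum_{i:f_i=f}t^{d_i}=\sum_nv_{f,n}t^n$. Put $|V|=\sum d_i$. Let $S_V$ be the variety of points of $\mathcal M$ equipped with a compatible filtration of type $V$, and let $\pi_V:S_V\to\mathcal M$ forget the filtration. We need two descriptions of $S_V$.

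First, it is a tower of Grassmann bundles, as for acyclic quivers [15]. Take one flavor, and let $\bar M$ be the quotient of $M$ by all degrees $\ge n$. With $r\equiv n$, the maps $X,Y,Q$ give a surjection onto $\bar M_r$ from $J=\bar M_{r-\delta_X}\oplus\bar M_{r-\delta_Y}$, where $J$ has an extra summand $\mathbb C$ if $r=0$. Restoring degree $n$ amounts to choosing a rank $v_n$ quotient of the kernel. So $S_V$ is smooth and compact, or empty.

Integration over this Grassmannian is $1/v_n!$ times a contour integral over large circles in the $v_n$ new Chern roots. The measure is

$$\prod_{i:\,d_i=n}\frac{ds_i}{2\pi i}\ \frac{\prod_{i'\ne i,\ r_{i'}=r,\ d_{i'}\le n}(s_i-s_{i'})}{\prod_{\text{roots }z\text{ of }J}(s_i-z)}.$$

The product of these measures over all steps is ${\rm eu}(\mathfrak p_d/\mathfrak t)/{\rm eu}(R_d)$. Hence

$$\int_{S_V}g=\frac1{\prod v_{f,n}!}\,{\rm Res}_{s=0}\ g\,\frac{{\rm eu}(\mathfrak g/\mathfrak t)}{{\rm eu}(R)}\,\xi_d,\tag{3.7}$$

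with radii increasing with $d_i$. The same contour computes (3.4). Indeed, (3.6) has a pole at $s_i=s_{i'}$ only if $d$ and $d'$ order the pair strictly and in the same way, and this is also the order in which the two variables were left behind.

Second, $S_{V'}$ is cut out of a flag bundle over $\mathcal M$ by a transverse section of $R/R_{d'}$. The push-forward formula for flag bundles then gives

$$\pi_{V'*}U'=\sum_{d'\text{ of type }V'}U'_{d'}\,\xi_{d'},\tag{3.8}$$

which is the shuffle formula of [16].

Now fix $d$ and sum (3.4) over all $d'$ of type $V'$. There are $N!/\prod v_{f,n}!$ labelings $(f_i,d_i)$ of type $V$. By (3.6)–(3.8), the pair of types $(V,V')$ contributes

$$C_N\,t^{|\lambda||\mu|}\int_{S_V}K\,U\;\pi_V^*\pi_{V'*}U'\tag{3.9}$$

to the polar part. This is an intersection pairing of two compact cycles in $\mathcal M$.

## 4. Baryon poles – localization

So far the superpotential has entered only through the charges. It also defines a holomorphic function $W$ on $\mathcal M$, whose critical points are the solutions of the F-term equations. This function vanishes on every $\pi_V(S_V)$, because $X$ and $Y$ raise the filtration.

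Choose a Hermitian metric on $\mathcal M$, and move each point of $\pi_V(S_V)$ along the geodesic with initial velocity $\epsilon\nabla{\rm Re}\,W$. This homotopy does not change (3.9). Since $S_V$ is compact, for small $\epsilon$ every non-critical point ends up with ${\rm Re}\,W>0$. It then misses $\pi_{V'}(S_{V'})$, which supports $\pi_{V'*}U'$. We conclude:

> **(a)** The pairing (3.9) is localized at the critical points of $W$ that lie on both cycles, and vanishes if there are none. The same holds with $W$ replaced by any holomorphic function that vanishes on both cycles.

We next find types for which (3.9) is non-zero. The spaces $\mathcal M$ and $S_V$ are products over flavors, so consider one flavor. A critical point on $\pi_V(S_V)$ is an $A$-module $M=AQ$, graded mod $h$. The subspaces $C^n=(A_n+A_{n+h}+\cdots)Q$ satisfy $C^n\subset M^n$. Taking codimensions in $M_r$, $r\equiv n$, gives

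$$\sum_{m\ge1}v_{n-mh}={\rm codim}\,M^n\le{\rm codim}\,C^n\le\min\Big(\beta_r,\sum_{m\ge1}\dim A_{n-mh}\Big).\tag{4.1}$$

Call $V$ *filled* if $v_n\le\dim A_n$ for all $n$, and $v_n<\dim A_n$ implies $v_{n+mh}=0$ for all $m\ge1$. In other words, each residue class is occupied from the bottom up.

A filled type saturates (4.1). It therefore has strictly smaller $|V|$ than any other type in its sector whose cycle contains a critical point. Suppose that all $V_f$ are filled, and consider the point

$$B_0^{-1}=a^l\,t^{|V|},\qquad l_f=V_f(1).\tag{4.2}$$

By (a), the only pair in the sector of $V$ that contributes there is $(V,V)$.

Let $Z\subset S_V$ be the set of points that map to critical points. On $Z$, equality in (4.1) gives $M^n=C^n$. It also shows that the annihilator of $Q$ is a graded ideal. Indeed, if $n$ is the first incompletely occupied degree in its residue class, the lower degrees inject into $M_r/C^n$ and the higher ones annihilate $Q$. Conversely, each graded quotient with Hilbert series $V$ gives a point of $Z$. So $Z$ is the set of graded left ideals $I\subset A$ for which $A/I$ has Hilbert series $V$.

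Near $Z$, the filtration is spanned by words in $X,Y$ acting on $Q$, since this is an open rank condition. It is thus determined by the point of $\mathcal M$, and $\pi_V$ is an embedding there, with no other sheets. The differential $dW$ is a holomorphic section of the conormal bundle with zero set $Z$. Our displacement $\nabla{\rm Re}\,W$ is its complex conjugate.

The expected dimension of $Z$ is

$$\nu=2\dim S_V-\dim\mathcal M=\dim R_d-\dim(R/R_d)-\sum_nv_n^2.$$

Entries of $X$ in $R_d$ join degrees that differ by $\delta_X+mh$, $m\ge0$. The remaining entries join degrees that differ by $h-\delta_X+mh$. Counting these, and likewise for $Y$ and $Q$, gives

$$\nu=\sum_n\sum_{m\ge0}c_n\,v_{n+mh},\qquad\sum_nc_nt^n=1-D(t)V(t).\tag{4.3}$$

For several flavors the $\nu$'s add.

If $Z$ has pure dimension $\nu$, the localized Euler class of $dW$ is a sum $[Z]$ of the components of $Z$ with positive multiplicities ([17], Proposition 14.1). Conjugating the section changes only an overall sign. So (3.9) is a non-zero constant times $\int_{[Z]}KUU'$. Expanding $K$ in $\sigma$, we obtain:

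> **(b)** If $V$ is filled and $Z$ has pure dimension $\nu$, the sector of $V$ contributes a pole of order at most $\nu+1$ at (4.2). The coefficient of $(1-B/B_0)^{-\nu-1}$ is a non-zero constant times $U(0)U'(0)\int_{[Z]}\sigma^\nu$.

It remains to exclude cancellations between sectors. Vary $b_1\to wb_1$, $b_2\to b_2/w$, which preserves (2.7) and $B_0$. For any array of integers $\beta$, put

$$G_\beta(w)=\prod_{f,r}\big[\Gamma(wa_fb_1t^r)\,\Gamma(a_fb_2t^r/w)\big]^{\beta_{f,r}}.$$

Let $\mathcal K$ be the field of ratios of holomorphic functions on $\mathbb C^*$ that obey $\log|g(w)|\le{\rm const}\cdot(1+\log^2|w|)$. It is closed under differentiation and under the shift $T:w\to pw$. It contains the theta functions of nomes $p$ and $q$, and hence all $T$-invariant meromorphic functions.

By Jensen's formula, a non-zero element of $\mathcal K$ has $O(\log\rho)$ zeros and poles in $1/\rho<|w|<\rho$. For $\beta\ne\beta'$, the ratio $G_{\beta'}/G_\beta$ has of order $\log^2\rho$ of them, so it is not in $\mathcal K$. Here we use that the divisors of the different gamma functions are disjoint. This holds because $a_f/a_g\notin\Lambda$ for $f\neq g$ and $a_fa_gb_1b_2\notin\Lambda$. The last condition is where $N_f\ge3$ enters.

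Call a *monomial of sector $\beta$* the product of $G_\beta$ with any number of logarithmic derivatives, of any order, of the gamma functions above. Since $\Gamma(p^mq^nz)/\Gamma(z)$ is a ratio of theta functions, every Laurent coefficient from sector $\beta$ is a $\mathcal K$-linear combination of such monomials. The coefficient in (b) involves no derivatives, and is a $\mathcal K$-multiple of $G_\beta$ itself. We claim:

> **(c)** $G_\beta$ is not a $\mathcal K$-linear combination of monomials of other sectors.

Suppose it is. List these monomials, together with all those obtained by deleting logarithmic derivatives, as $m_1,m_2,\dots$, in order of increasing number of such factors. Let $E_i$ be the span of the first $i$.

The shift $T$ changes a logarithmic derivative by an element of $\mathcal K$, and $TG_\beta=\phi_\beta G_\beta$ with $\phi_\beta\in\mathcal K$. So each $E_i$ is $T$-stable, and $Tm_i\equiv\phi_{\beta'}m_i$ mod $E_{i-1}$, where $\beta'$ is the sector of $m_i$.

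Take the least $i$ with $G_\beta\in E_i$. Then $m_i\notin E_{i-1}$, and $G_\beta\equiv g\,m_i$ mod $E_{i-1}$ with $0\neq g\in\mathcal K$. Applying $T$ gives $\phi_\beta\,g=\phi_{\beta'}Tg$. Hence $gG_{\beta'}/G_\beta$ is $T$-invariant, and $G_{\beta'}/G_\beta\in\mathcal K$. This contradiction proves (c).

Together, (b) and (c) show that $I^+$ has a pole at (4.2), for generic fugacities, whenever $V$ is filled, $Z$ has pure dimension $\nu$, and $\int_{[Z]}\sigma^\nu\ne0$.

## 5. $E_7$ and even $D$ – failure of duality

We apply this criterion to two kinds of filled types.

The *short* types consist of the $l$ lowest terms of $H$, counted with multiplicity, for $0\le l\le\ell$. Here $\ell=\sum_{n<3j}\dim A_n$, which is $23$ for $E_7$ and $5k/2$ for $D_{k+2}$. If $n$ is the top degree of $V$, then $Z$ is the Grassmannian of rank $v_n$ quotients of $A_n$. This is either a point or a $\mathbb P^1$ on which $\sigma$ has degree one. By (2.3),

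$$1-DV=-t^{3j}+D\,(H-V)=(\dim A_n-v_n)\,t^n+O(t^{n+1}).$$

So (4.3) gives $\nu=v_n(\dim A_n-v_n)=\dim Z$.

The *long* type is

$$V_*=H-(t^{3j}+t^{3j+h})\,\eta,\qquad L\equiv V_*(1)=5j+h>\alpha.\tag{5.1}$$

It agrees with $H$ below degree $3j$. For $D_{k+2}$, the remaining terms are $t^{3j}+t^{3j+1}+\dots+t^{5j}$, and $L=\frac72k+1$. For $E_7$ they are

$$t^{15}+2t^{16}+t^{17}+t^{18}+\dots+t^{23}+t^{25},$$

so that

$$V_*=P+t^{20}+t^{22}+t^{23}+t^{25},\qquad L=34.\tag{5.2}$$

In both cases $V_*$ is filled.

An ideal $I\in Z$ contains a single line in degree $3j$, spanned by some $F$. If $F$ were invertible, $I$ would contain $A_jF=A_{4j}$, which contradicts $v_{4j}=1$. So $F$ lies on one of the two singular lines. By (2.5), $I$ must then be the sum of $AF$ and of the $A_n$ with $v_n=0$. This sum is a left ideal with the required Hilbert series. Thus $Z$ consists of two points.

From (2.1) and (2.3),

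$$1-DV_*=-t^{4j}+t^{5j}+t^{3j+h}(1-t^j+t^{2j}),$$

so $\nu=-v_{4j}+v_{5j}=0$, as needed. As a check, the $E_7$ sector is $\beta=(4,3,4,4,4,5,2,5,3)$. It has $\dim\mathcal M=126$, and the Grassmann tower has dimension $63$.

Now suppose that

$$L\le N\le L(N_f-1)+\ell.\tag{5.3}$$

Assign the long type to $\lfloor N/L\rfloor$ flavors. If only one flavor is left, the remainder of $N$ is at most $\ell$, and we use one short type. Otherwise we split the remainder between two short types, which is possible since $L-1\le2\ell$. Any other flavors are empty.

The resulting $Z$ is a finite union of copies of $(\mathbb P^1)^\nu$, so $\int_{[Z]}\sigma^\nu>0$, and $I^+$ has a pole at (4.2). The $l_f$ are not all equal, so no antibaryon pole can cancel it. **The index has a baryon pole with $l_1=L$.** This is statement 1.

To compare the two sides of (2.8), note that the meson factor does not depend on $B$. By (2.7) and (2.9),

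$$\hat a^{\hat l}\in a^{\alpha-\hat l}\Lambda,\qquad\hat b^{\hat l}\in b^{\alpha-\hat l}\Lambda.$$

So by (3.3), every magnetic pole has $l_f=\alpha-\hat l_f\le\alpha$, and every electric pole has $\hat l_f\le\alpha$.

For $N_f\ge3$ we have $\alpha N_f/2\ge L$ and $\alpha N_f\le L(N_f-1)+\ell$. The larger of $N$ and $\hat N$ therefore satisfies (5.3). The index of that theory has a pole with $L>\alpha$ quarks of one flavor, and the other index does not. **Hence (2.8) is false for all $N_f\ge3$ and $0<N<\alpha N_f$.**

The conjecture of [6] was written without a baryon fugacity, that is, on the slice $B=1$, $\prod a_f=\prod b_f=t^{(hN_f-N)/2}$. It fails there too, whenever its two sides are finite. By $\Gamma(z)\Gamma(pq/z)=1$, the identity is symmetric between the two theories, so we may assume that $N$ satisfies (5.3).

Choose $l$ as above, and consider a component of the hypersurface $a^lt^{|V|}=1$ in the slice. A ratio $a_f/a_g$ is constant on it only if $l$ is a permutation of $(n+\delta,n-\delta,n,\dots,n)$. For our choices this requires $N_f=3$ and $l=(L,n,2n-L)$, in which case we use $(L,n-1,2n-L+1)$ instead.

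At a generic point of the hypersurface, only terms with all variables left behind are then singular, and the hypotheses of (c) hold. Expand both sides in $1-a^lt^{|V|}$. The sector $\beta$ of $V$ gives a non-zero $\mathcal K$-multiple of $G_\beta$ at order $-\nu-1$. The other electric terms give monomials of other sectors.

On the magnetic side, $\Gamma(\hat a_f\hat b_gt^r)=1/\Gamma(a_fb_gt^{\alpha-h-r})$. Including the mesons, each magnetic term therefore gives monomials of a sector $\beta'$ with $\sum_r\beta'_{1,r}=\alpha-\hat l_1<L$. Thus $\beta'\neq\beta$, and by (c) the two sides differ. This completes statement 2.

For the upper bound we use the freedom in (a). The function

$$W'=W+\frac{{\rm Tr}X^m}{m},\qquad m=2h/\delta_X,$$

also vanishes on every cycle $\pi_V(S_V)$. It is only an auxiliary function on $\mathcal M$, and the gauge theory is unchanged. Potentials of this kind are known to have finite dimensional completed algebras [18]. We derive the bound we need directly.

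For $E_7$, write $E=X^2Y+XYX+YX^2$. The F-terms of $W'$ are $Y^2=X^3$ and $E=X^8$. The first makes $X^3$ central, and by direct expansion it implies

$$X^3EX+XY[E,Y]+Y[E,Y]X-[E,Y]XY-YXYE=0.$$

Substituting $E=X^8$ gives a homogeneous relation of degree 24,

$$\Omega\equiv X^6\,(XYX^2Y+YX^2YX-X^2YXY-YXYX^2)=0.\tag{5.4}$$

In the representation (2.2), $\Omega=2(\omega^2-\omega)\tau^{24}\sigma_3$, which is invertible.

For $D_{k+2}$, the F-terms of $W'$ are $Y^2=X^k+X^{2k+1}$ and $XY=-YX$. Commuting the first with $Y$ gives $\Omega\equiv X^{2k+1}Y=0$. This $\Omega$ is also invertible in (2.2), and has degree $\frac52k+1$.

At a critical point of $W'$ on $\pi_V(S_V)$, filter the module of flavor $f$ by the degree of the words acting on $Q_f$. The filtration is finite, since long words act as zero. The associated graded module satisfies the original F-terms and is annihilated by $\Omega$. It is therefore a quotient of $A/A\Omega$, whose Hilbert series is $(1-t^{\deg\Omega})H$. Thus

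$$l_f\le2\deg\Omega=\begin{cases}48&E_7,\\5k+2&D_{k+2}.\end{cases}\tag{5.5}$$

By (a), every residue that violates (5.5) vanishes. The same argument applies to antibaryons. This proves statement 3.

## 6. Discussion

The counting that leads to $\alpha=30$ is correct for an invertible constraint $F$. The index, however, also receives contributions from the two singular choices of $F$, and these have the same sign. They support baryons that the magnetic theory does not have. The singular choices come from the $2\times2$ solutions (2.2), so the flat directions found in [11] do obstruct the duality. The mechanism is absent for $A_k$ and odd $D_{k+2}$, where $A$ itself has dimension $\alpha$.

There is no conflict with the earlier checks. The large $N$ index of [6,7] contains no baryons, and anomaly matching tests only a few moments of $P$.

Our results also bear on the phase diagram proposed in [5], in which there is no vacuum for $N>30N_f$. We found that the index is non-zero, and has baryon poles, up to $N=34N_f-11$. The apparent violation of the $a$-theorem near $N/N_f\simeq27$, which motivated that proposal, now needs a different resolution.

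Several questions remain. We have not treated $N_f\le2$, where the argument for (c) does not apply. For $E_7$, the largest number of quarks of one flavor in a baryon pole lies between 34 and 48, and we have not determined it. We also do not know whether these fixed points have duals of some other form. Finally, quantum truncations are assumed in other proposed dualities, such as some of the quiver examples of [19], and it would be natural to test them by the method used here.
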